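# Spherical Representations of Quantum Diagonal Pairs $G<G^r$: Spectral Gap and Crystal Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda identified the spherical unitary representations of $G<G\times G$, for an inductive limit $G$ of compact quantum groups, with locally normal KMS states. We extend this correspondence to the diagonal pair $G<G^r$ with any number of factors. We then solve the resulting classification problem for $G=\mathrm U_q(\infty)$, for every $r$ and every $0<q<1$. The spherical representations, and more generally the admissible ones, are described by an explicit tail equivalence relation on Gelfand–Tsetlin patterns that does not depend on $q$. In contrast to the classical case, the pair is a Gelfand pair only for $r\le2$.

*2020 Mathematics Subject Classification:* 22E66; 46L67; 17B37; 22D25

## 1 Introduction

Let $G=\varinjlim G_n$ be an inductive limit of compact quantum groups. Ueda [U, Theorem 4.13] proved that the spherical unitary representations of $G<G\times G$ correspond bijectively to the locally normal KMS states of the scaling flow at inverse temperature $-1$. He also showed that this is a Gelfand pair: an irreducible representation has at most one spherical vector up to scalars. The KMS states in question are Sato's quantized characters [S1]. The extreme ones were determined for $\mathrm U_q(\infty)$ in [Go, S1], and for orthogonal and symplectic analogs in [CG, S2].

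All these works concern two factors. For ordinary groups this restriction is unnecessary. Neretin [N] showed that the diagonal pair $\mathrm U(\infty)<\mathrm U(\infty)^r$ is a Gelfand pair for every $r$, although its finite-dimensional counterparts are not. We study $G<G^r$ in the quantum setting. For $r\ge3$ the finite-level spaces of invariant vectors have arbitrarily large dimension, so the problem no longer concerns scalar harmonic functions on a branching graph.

We first extend Ueda's bijection to all $G$ and all $r\geq 2$ (Theorem 2.2). This step is elementary, and the main part of the paper is the classification for $G=\mathrm U_q(\infty)$. We define a set $X_r$ of $r$-tuples of infinite Gelfand–Tsetlin patterns by Littlewood–Richardson inequalities. We construct one automorphism of the group $C^*$-algebra of $G^r$ which, in every unitary representation, matches the spherical vectors with the vectors supported on $X_r$ (Theorem 5.3). This describes all spherical representations in terms of tail equivalence. It does the same for all admissible representations, defined as in Olshanski's theory [O] (Theorem 6.2).

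For $r=2$ we obtain a new proof of Gorin's parametrization. For $r\ge3$, every dimension $1,2,\dots,\infty$ occurs for the space of spherical vectors of an irreducible representation, and there are spherical factor representations of types II and III (Theorem 6.4).

The idea is to regard spherical vectors as ground states of a one-dimensional quantum system with one term for each simple root, and to deform $q$ to $0$. The limit $q\to0$ in a fixed representation is the crystal limit of Date–Jimbo–Miwa [DJM] and Kashiwara [K]. Related results for function algebras of fixed rank are in [Gi, MY]. We need two estimates that hold in all representations at once. The system has a spectral gap independent of the rank, and the $q$-derivative of its $i$th term is $O(i)$ down to $q=0$.

The deformation follows the idea of quasi-adiabatic continuation [HW, BMNS]. That linearly growing interactions still generate a dynamics was shown for lattice systems by Teufel, Wesle and Wessel [TWW]. Our algebra is not an infinite tensor product, so we give direct proofs.

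Section 2 treats general $G$. Sections 3 and 4 prove the two estimates, Section 5 constructs the automorphism, and Section 6 contains the classification. Section 4 uses the Gelfand–Tsetlin formulas of type A. For the orthogonal and symplectic series we prove only Theorem 2.2.

### Notations

We write $[n]=(q^n-q^{-n})/(q-q^{-1})$. A dot means $d/dq$ and a prime means a commutant. Functions on a set act on its $\ell^2$-space by multiplication, and $\mathbf 1\{\cdots\}$ is an indicator function. Hilbert spaces are separable.

## 2 General setup and notations

We use the framework of [U, Section 4]. The group $W^*$-algebra of $G_n$ is $W^*(G_n)=\bigoplus_zB(\mathcal H_z)$, where $z$ runs over the countably many irreducible representations. The algebraic direct sum is $\mathcal F(G_n)$. The comultiplication and counit are $\hat\Delta$ and $\hat\varepsilon$, and the scaling flow is $\vartheta^t=\operatorname{Ad}\rho_n^{\mathrm it}$.

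Put $W^*(G_n^r)=W^*(G_n)^{\bar\otimes r}$, and let $\mathcal B(G^r)$ be the $C^*$-inductive limit of these algebras. Let $\hat\Delta^{(r)}\colon\mathcal B(G)\to\mathcal B(G^r)$ be the iterated comultiplication. *Locally normal* means normal on each $W^*(G_n^r)$.

**Definition 2.1.** A *unitary representation* of $G^r$ is a locally normal unital $*$-representation $\Pi$ of $\mathcal B(G^r)$. A vector $\xi$ is *spherical* if $\Pi(\hat\Delta^{(r)}(a))\xi=\hat\varepsilon(a)\xi$ for all $a\in\mathcal B(G)$. A *spherical representation* is a unitary representation with a distinguished cyclic spherical unit vector.

For $r=2$ this agrees with [U, Lemma 4.8 and Definition 4.9]. By the GNS construction, equivalence classes of spherical representations correspond to *spherical states*, that is, locally normal states $\varphi$ with $\varphi\circ\hat\Delta^{(r)}=\hat\varepsilon$.

**Theorem 2.2.** *Let $r\ge2$. Restriction to the first $r-1$ factors is an affine bijection from the spherical states of $G<G^r$ onto the locally normal states $\omega$ of $\mathcal B(G^{r-1})$ such that*
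$$\omega\big(\hat\Delta^{(r-1)}(a)\,b\big)=\omega\big(b\,\hat\Delta^{(r-1)}(\vartheta^{-\mathrm i}(a))\big)\tag{2.1}$$
*for all $n$, $a\in\mathcal F(G_n)$ and $b\in W^*(G_n^{r-1})$.*

For $r=2$, (2.1) is the KMS condition and the statement is Ueda's theorem.

*Proof.* First fix $n$. The space $\mathcal H_z\otimes\mathcal H_{z'}$ has no non-zero invariant vector unless $z'=\bar z$. In that case the invariants are spanned by a unit vector $\xi_z$. Its state on the first factor has density $\varrho_z$, the image of $\rho_n$ in $B(\mathcal H_z)$ normalized to trace one [U, Theorem 4.5 and Remarks 4.6(1)].

Decompose each irreducible representation $V$ of $G_n^{r-1}$ under the diagonal as $\bigoplus_z\mathcal H_z\otimes M_{V,z}$. The invariants in $V\otimes\mathcal H_{\bar z}$ form the space $\xi_z\otimes M_{V,z}$. Normal spherical states at level $n$ therefore correspond to families of positive operators $d_{V,z}$ on $M_{V,z}$ with total trace one. The restriction of such a state has density $\bigoplus_z\varrho_z\otimes d_{V,z}$ on $V$.

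If $\omega$ has density $d$ on $V$, then (2.1) says that $\hat\Delta^{(r-1)}(\rho_n)^{-1}d$ commutes with the diagonal action. This holds exactly when $d$ has the form just found. So restriction is bijective at each level.

Given $\omega$, let $\varphi_n$ be its spherical extension at level $n$. The restriction of $\varphi_{n+1}$ to level $n$ is another such extension, so it equals $\varphi_n$. Thus the $\varphi_n$ define the unique spherical extension of $\omega$. ∎

## 3 The quantum unitary group setup

From now on $G=\mathrm U_q(\infty)$. We fix $r\ge1$ and $q_0\in(0,1)$, and let $q$ vary in $(0,q_0]$. The letter $C$ denotes constants depending only on $r$ and $q_0$.

### 3.1 The path model

A *pattern* is an array of integers $x=(x_{n,j})_{1\le j\le n<\infty}$ with $x_{n+1,j}\ge x_{n,j}\ge x_{n+1,j+1}$. Its $n$th row is $x_n$, and its weight is given by $\mathrm{wt}_n(x)=\sum_jx_{n,j}-\sum_jx_{n-1,j}$. Let $\mathcal T$ be the space of patterns and $\Omega=\mathcal T^r$. The weight of a tuple is the sum of the weights of its members. Two tuples are *tail equivalent*, written $\mathbf x\sim\mathbf y$, if their $n$th rows agree for all large $n$.

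Write $q^{H_i}=K_iK_{i+1}^{-1}$. Let $E_i$ be the $i$th positive root generator of [U, Section 4.4.1], multiplied on the left by $q^{(1-H_i)/2}$. Then
$$[E_i,E_i^*]=\frac{q^{H_i}-q^{-H_i}}{q-q^{-1}},\qquad \hat\Delta(E_i)=E_i\otimes q^{-H_i/2}+q^{H_i/2}\otimes E_i.\tag{3.1}$$

We use the Gelfand–Tsetlin formulas [KS, Section 7.3]. The irreducible representation of $\mathrm U_q(n)$ with signature $\lambda$ has an orthonormal basis $\delta_x$ indexed by the $n$-row patterns with $x_n=\lambda$. With $l_{i,j}=x_{i,j}-j$, one has $K_i\delta_x=q^{\mathrm{wt}_i(x)}\delta_x$ and
$$E_i\delta_x=\sum_j\left|\frac{\prod_{k=1}^{i+1}[l_{i+1,k}-l_{i,j}]\prod_{k=1}^{i-1}[l_{i-1,k}-l_{i,j}-1]}{\prod_{k\ne j}[l_{i,k}-l_{i,j}][l_{i,k}-l_{i,j}-1]}\right|^{1/2}\delta_{x+(i,j)}.\tag{3.2}$$
Here $x+(i,j)$ is obtained by adding $1$ to $x_{i,j}$, and the sum is over those $j$ for which this is a pattern.

Call the first $n$ rows of a point of $\Omega$ an *$n$-path*. In this basis, $A_n:=W^*(\mathrm U_q(n)^r)$ is an $\ell^\infty$-direct sum of matrix algebras. Its matrix units $e_{\mathbf a,\mathbf b}$ are indexed by pairs of $n$-paths with the same last rows. The inclusion in $A_{n+1}$ sends $e_{\mathbf a,\mathbf b}$ to $\sum_{\mathbf c}e_{\mathbf{ac},\mathbf{bc}}$, where $\mathbf c$ runs over the possible next rows. Thus the tower $A_n$ and its limit $A=\mathcal B(G^r)$ do not depend on $q$, although the diagonal embedding does.

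### 3.2 Local projections

Let $p_i=p_i(q)$ be the projection onto the vectors killed by $E_i$ and fixed by $K_i,K_{i+1}$, all acting diagonally. These are the invariants of the copy of $\mathrm U_q(2)$ at the coordinates $i,i+1$. For an integer interval $I=[a,b]$ with $a\ge1$, put
$$P_I=\bigwedge_{i\in I}p_i\in A_{b+1}\cap A_{a-1}',\qquad P_\emptyset=1.$$
In particular $p_i$ and $p_j$ commute if $|i-j|\ge2$. The projection $P_{[1,n-1]}$ is the one onto the diagonal $\mathrm U_q(n)$-invariants.

**Definition 3.1.** For a unitary representation $\Pi$ of $G^r$, let $\mathcal H_k(\Pi)$ be the space of vectors fixed by all $\Pi(p_i)$ with $i\ge k$. We call $\Pi$ *admissible* if $\bigcup_k\mathcal H_k(\Pi)$ is dense.

Thus $\mathcal H_k(\Pi)$ consists of the invariants of the diagonal subgroup at the coordinates $k,k+1,\dots$, and $\mathcal H_1(\Pi)$ is the space of spherical vectors.

We also need combinatorial counterparts. Fix $i$. For a pattern $x$ and $1\le j\le i$, put
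$$d_j=\min(x_{i+1,j},x_{i-1,j-1})-x_{i,j},\qquad u_j=x_{i,j}-\max(x_{i+1,j+1},x_{i-1,j}),$$
omitting entries that do not exist. These numbers are non-negative, and $\sum_j(u_j-d_j)=\mathrm{wt}_i(x)-\mathrm{wt}_{i+1}(x)$.

For $\mathbf x=(x^1,\dots,x^r)$, concatenate the lists of $x^1,\dots,x^r$ to get $(d_j,u_j)_{j=1}^{ri}$. The *$i$th walk* of $\mathbf x$ starts at height $0$ and goes down by $d_1$, up by $u_1$, down by $d_2$, and so on. Its height after the $j$th descent is $-s_j$, where
$$s_j=d_j+\sum_{k<j}(d_k-u_k).\tag{3.3}$$

**Definition 3.2.** Let $Y_i\subset\Omega$ be the set of $\mathbf x$ such that $\mathrm{wt}_i(\mathbf x)=\mathrm{wt}_{i+1}(\mathbf x)=0$ and the $i$th walk never goes below $0$. Put
$$X_{r,k}=\bigcap_{i\ge k}Y_i,\qquad X_r=X_{r,1},\qquad X_{r,\infty}=\bigcup_kX_{r,k}.$$

### 3.3 The spectral gap

**Lemma 3.3.** $\|p_ip_{i+1}-p_i\wedge p_{i+1}\|\le1/[2]$.

*Proof.* Decompose under the diagonal copy of $\mathrm U_q(3)$ at the coordinates $i,i+1,i+2$. This reduces us to $i=r=1$ and an irreducible representation. There $p_1=0$ unless the signature is $(k,0,-l)$ with $k,l\ge0$. In that case $p_1$ projects onto the basis vector with lower rows $(0)$, $(0,0)$. Its third weight is $k-l$, so $p_2p_1=0$ unless $k=l$. The case $k=l=0$ is trivial.

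Let $k=l\ge1$. The zero weight space has a basis $v_0,\dots,v_k$, where $v_m$ has lower rows $(0)$, $(m,-m)$. Let $f_m$, $0\le m<k$, have lower rows $(0)$, $(m+1,-m)$. Formula (3.2) gives
$$E_2v_m=\frac{c_mf_m+c_{m-1}f_{m-1}}{[2m+1]^{1/2}},\qquad c_m=\Big(\frac{[k-m][m+1]^2[k+m+2]}{[2m+2]}\Big)^{1/2},$$
with $c_{-1}=c_k=0$. So the kernel of $E_2$ in weight zero is spanned by $\sum_m(-1)^m[2m+1]^{1/2}v_m$. Since $\sum_{m=0}^k[2m+1]=[k+1]^2$, we get $\|p_2p_1\|=1/[k+1]\le1/[2]$ and $p_1\wedge p_2=0$. ∎

The point is that $1/[2]<1/2$ when $q\ne1$. Put
$$\gamma=1-\frac2{q_0+q_0^{-1}}>0,\qquad\kappa=\Big(\frac2{2+\gamma}\Big)^{1/4}<1,\qquad L_I=\sum_{i\in I}(1-p_i).$$
The next proof uses the angle method of [FNW] and the detectability argument of [AALV], as applied in [KL].

**Proposition 3.4.**

1. $L_I\ge\gamma(1-P_I)$ *for every interval $I$.*
2. $\|P_JP_K-P_{J\cup K}\|\le\kappa^{|J\cap K|}$ *for any intersecting intervals $J,K$.*

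*Proof.* We work in a single matrix summand.

(1) Let $S=p_i^\perp+p_{i+1}^\perp$. The space splits into subspaces of dimension at most two that are irreducible for the two projections. On a two-dimensional one, $S$ has eigenvalues $1\pm c$ with $0\le c\le1/[2]$, by Lemma 3.3. Hence
$$p_i^\perp p_{i+1}^\perp+p_{i+1}^\perp p_i^\perp=S^2-S\ge-S/[2].$$
Products of non-adjacent $p_i^\perp$ are positive. Therefore $L_I^2\ge(1-2/[2])L_I\ge\gamma L_I$, which gives (1).

(2) We may assume that $J=[a,d]$ and $K=[c,b]$ with $a\le c\le d\le b$. Put $I=[a,b]$. Let $e$ and $o$ be the products of the $p_i$ over the even and the odd $i\in I$.

Suppose that $ov=v$ and $P_Iv=0$. Let $v_j$ be obtained by applying to $v$ all $p_l$ with $l\in I$ even and $l\le j$. For odd $i\in I$ we have $p_i^\perp v_{i-3}=0$, so
$$\|p_i^\perp ev\|^2\le\|p_i^\perp v_{i+1}\|^2\le\|v_{i+1}-v_{i-3}\|^2=\|v_{i-3}\|^2-\|v_{i+1}\|^2.$$
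Summing over $i$ and using (1) gives $\gamma\|ev\|^2\le2(\|v\|^2-\|ev\|^2)$. Thus $\|eo-P_I\|\le\kappa^2$.

Let $\ell=\lceil|J\cap K|/2\rceil$. In $P_J(eo)^\ell P_K$, work through the $2\ell$ middle factors from the left. From the $k$th one we can absorb into $P_J$ all $p_i$ with $i\le d+1-k$, since they commute with what remains of the earlier factors. The remaining indices are at least $d+2-2\ell\ge c$, so those projections are absorbed into $P_K$. Hence
$$P_JP_K-P_I=P_J(eo-P_I)^\ell P_K,$$
and (2) follows. ∎

## 4 Dependence on the deformation parameter

We now prove that $\|\dot p_i\|\le Ci$. The entries in (3.2) are unbounded as the representation varies, so we must show that invariant vectors have little mass where those entries are large.

### 4.1 Interval systems

An *interval system* consists of integers $\alpha_1<\beta_1\le\alpha_2<\dots\le\alpha_N<\beta_N$ and a partition of $\{1,\dots,N\}$ into sets of consecutive indices, called *clusters*. Its Hilbert space is the $\ell^2$-space of the integer configurations $t=(t_j)$ with $\alpha_j\le t_j<\beta_j$. Put
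$$d_j=t_j-\alpha_j,\qquad u_j=\beta_j-1-t_j,\qquad H=\sum_j(u_j-d_j),$$
and define $s_j$ by (3.3). For $y\in\mathbb Z$, define a function $h_y$ of the configuration by
$$2h_y-H=\sum_k\big(|y-t_k|+|y-t_k-1|-|y-\alpha_k|-|y-\beta_k|\big).\tag{4.1}$$
As a function of $y$, it vanishes for $y\le\alpha_1$. It has slope $-1$ on each $[\alpha_k,t_k]$, slope $1$ on each $[t_k+1,\beta_k]$, and slope $0$ elsewhere. In particular its value at $y=t_j$ is $-s_j$.

Let $S_j$ be the partial isometry that lowers $t_j$ by one and kills the configurations with $d_j=0$. Write $\langle n\rangle=1-q^{2|n|}$. Where $d_j\ge1$, define $R_j>0$ by
$$R_j^2=\frac{\langle d_j\rangle\langle u_j+1\rangle}{\langle1\rangle^2}\prod_k\frac{\langle t_j-\alpha_k\rangle\langle t_j-\beta_k\rangle}{\langle t_j-t_k\rangle\langle t_j-t_k-1\rangle},$$
with $k$ running over the other indices in the cluster of $j$. Elsewhere put $R_j=1$. Set
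$$\tilde E=\sum_jS_j\,q^{1-s_j}R_j,\qquad E=\tilde E\,q^{-(H+1)/2}.\tag{4.2}$$

The sequences $(\alpha_k)$, $(\beta_k)$, $(t_k)$ are strictly increasing. Hence $\langle0\rangle$ does not occur in $R_j^2$, and each value $|n|\ge1$ occurs at most ten times. Taking logarithms gives
$$C^{-1}\le R_j\le C,\qquad|\dot R_j|\le C.\tag{4.3}$$
For the same reason, deleting any factors $\langle n\rangle$ with $|n|\ge L$ changes $R_j$ by at most $Cq^{2L}$.

By a *module* we mean a finite-dimensional Hilbert space with operators $E$ and $H=H^*$ such that $H$ has integer spectrum, $[H,E]=2E$, and the first relation in (3.1) holds. Every module is an orthogonal sum of irreducible ones, and these are given by the systems with $N=1$.

**Lemma 4.1.** *Every interval system is a module, namely the tensor product of its clusters. In each matrix summand of $A_{i+1}$, the diagonal action of $(E_i,H_i)$ is a direct sum of interval systems with $N=ri$, obtained by fixing all rows but the $i$th.*

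*Proof.* For one pattern, put $t_j=j-x_{i,j}$, $\alpha_j=t_j-d_j$ and $\beta_j=t_j+u_j+1$. The endpoints depend only on the rows $i\pm1$. Counted with multiplicity, they are the numbers $-l_{i+1,k}$ and $1-l_{i-1,k}$. So the square of the $j$th coefficient in (3.2) is
$$\left|\frac{\prod_k[t_j-\alpha_k][t_j-\beta_k]}{\prod_{k\ne j}[t_j-t_k][t_j-t_k-1]}\right|=q^{1-H-2s_j}R_j^2.\tag{4.4}$$
The equality follows from $|[n]|=q^{1-|n|}\langle n\rangle/\langle1\rangle$ and (4.1) at $y=t_j$. This is (4.2) with one cluster.

Every one-cluster system arises in this way, from the rows
$$x_{N+1}=(1-\alpha_1,\dots,N-\alpha_N,N+1-\beta_N),\qquad x_{N-1}=(2-\beta_1,\dots,N-\beta_{N-1}).$$
Hence it is a module.

Finally, translate several one-cluster systems so that they lie in increasing order. In their tensor product, (3.1) multiplies the operator $E$ of one factor by $q^{(H_--H_+)/2}$, where $H_-$ and $H_+$ are the total weights of the earlier and the later factors. By (3.3), the result is (4.2). ∎

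Let $Q_\ell$ be the projection onto $(E^*)^\ell\ker E$. For $N=1$ it is $\mathbf 1\{d_1=\ell\}$. This case shows that, in every module, the $Q_\ell$ are mutually orthogonal, sum to $1$, and commute with $H$. It also shows that, for $\ell\geq1$, $\tilde E$ maps the range of $Q_\ell$ into that of $Q_{\ell-1}$, with
$$q^{1-\ell}\|v\|\le\|\tilde Ev\|\le Cq^{1-\ell}\|v\|\qquad(v=Q_\ell v).\tag{4.5}$$

### 4.2 Tail estimates

**Lemma 4.2.** *In every interval system, $\|q^{h_y}Q_\ell\|\le Cq^{-\ell}$ for all $y$ and $\ell$.*

*Proof.* Suppose first that there is one cluster. Write $E=\sum_jF_j$, where $F_j$ is the term containing $S_j$. For $j\ne k$ we have $[F_k^*,F_j]=0$, since this is the component of the diagonal operator $[E^*,E]$ that raises $t_k$ and lowers $t_j$.

Consider the following diagonal operator, modeled on the Cartan currents of quantum affine algebras:
$$g(z)=q^{-H}\prod_k\frac{(z-q^{2\alpha_k})(z-q^{2\beta_k})}{(z-q^{2t_k})(z-q^{2t_k+2})}.$$
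After cancellation within each factor, its poles are simple. They lie at $q^{2t_j}$ if $d_j\ge1$, and at $q^{2t_j+2}$ if $u_j\ge1$. We compute the residues from $q^{2a}-q^{2b}=(q-q^{-1})q^{a+b}[a-b]$ and (4.4). With $f(a)=(q-q^{-1})q^{2a}/(z-q^{2a})$, the partial fraction expansion is
$$g(z)-q^{-H}=\sum_j\big(f(t_j)F_j^*F_j-f(t_j+1)F_jF_j^*\big)=\Big[E^*,\sum_jF_jf(t_j)\Big].\tag{4.6}$$

Take $z=-q^{2y}$. We have $q^{2y}+q^{2a}=q^{y+a-|y-a|}(1+q^{2|y-a|})$. So (4.1) and the counting argument for (4.3) give $g(z)\ge C^{-1}q^{2h_y-H}$.

Let $v=Q_\ell v$ be a unit vector of weight $w$. It generates an irreducible submodule of highest weight $w+2\ell$. Let $e$ be the projection onto this submodule. Since $e$ commutes with $E^*$, (4.6) gives
$$(g(z)v\,|\,v)\le\operatorname{Tr}(eg(z))=\operatorname{Tr}(eq^{-H})=[w+2\ell+1]\le Cq^{-w-2\ell}.$$
Hence $\|q^{h_y}v\|^2\le Cq^{-2\ell}$. This suffices because $h_y$ commutes with $H$.

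For several clusters, we may assume that $y\in[\alpha_j,\beta_j]$ for some $j$. Translate the clusters apart, move $y$ with the $j$th interval, and merge all clusters into one. The functions $H$, $s_k$ and $h_y$ are unchanged. As the distances tend to infinity, the new operators $E$ converge to the original one. So do the $Q_\ell$, since on each weight space they are spectral projections of $E^*E$ for fixed distinct eigenvalues. The estimate passes to the limit. ∎

We need a similar estimate at the moving position $y=t_j$. Summing over all possible positions would lose the length of the interval, which is unbounded. The next lemma avoids this loss.

**Lemma 4.3.** *In every interval system, for all $j$ and all $m,\ell\ge0$,*
$$\|\mathbf 1\{s_j=m\}Q_\ell\|\le C(m+1)q^{m-\ell}.$$

*Proof.* Lemma 4.2 gives $\|\mathbf 1\{h_y=-m\}Q_\ell\|\le Cq^{m-\ell}$. This settles $j=1$, because $s_1$ determines $t_1$.

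Let $j=2$. The conditions $s_1=k$ and $s_2=m$ determine both $t_1$ and $t_2$. So they imply $h_y=-k$ and $h_{y'}=-m$ at two fixed positions $y,y'$. Since $s_1\ge0$,
$$\|\mathbf 1\{s_2=m\}Q_\ell\|^2\le C\sum_{k\ge0}q^{2\max(k,m)-2\ell}\le C(m+1)q^{2m-2\ell}.\tag{4.7}$$

For general $j\ge2$, cut the clusters between $j-1$ and $j$. Mark the objects of the new system by $\circ$. This system is the tensor product of the module formed by the first $j-1$ intervals and the module formed by the others. Decompose the first factor into irreducibles. The function $s_j$ involves that factor only through its weight. So the new system becomes a direct sum of systems in which $s_j$ plays the role of $s_2$. By (4.7),
$$\|\mathbf 1\{s_j=m\}Q_k^\circ\|\le C(m+1)^{1/2}q^{m-k}.\tag{4.8}$$

Put $y=\alpha_j$. The cut deletes from $R_k$ only factors $\langle n\rangle$ with $|n|\ge|t_k-y|$. Also $-s_k\ge h_y-|t_k-y|$ and $|t_k-y|\ge|k-j|$. Therefore
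$$q^{1-s_k}|R_k-R_k^\circ|\le Cq^{1+h_y+|t_k-y|}\le Cq^{1+h_y+|k-j|}.$$
Summing over $k$ gives $\|(\tilde E-\tilde E^\circ)v\|\le Cq\|q^{h_y}v\|$ for all $v$.

Let $v=Q_\ell v$ be a unit vector. Lemma 4.2 and (4.5) now give $\|\tilde E^\circ v\|\le Cq^{1-\ell}$. Applying (4.5) to the new system, we obtain
$$\sum_{k\ge0}q^{-2k}\|Q_k^\circ v\|^2\le Cq^{-2\ell}.$$
By (4.8) and the Cauchy–Schwarz inequality,
$$\|\mathbf 1\{s_j=m\}v\|\le C(m+1)^{1/2}\sum_{k\le m}q^{m-k}\|Q_k^\circ v\|+\Big\|\sum_{k>m}Q_k^\circ v\Big\|\le C(m+1)q^{m-\ell}.\qquad∎$$

### 4.3 The derivative and the crystal limit

Derivatives of families in $A_n$ are taken separately in each matrix summand.

**Proposition 4.4.** *The projection $p_i(q)$ is smooth in each summand, and $\|\dot p_i(q)\|\le Ci$ for $0<q\le q_0$. As $q\to0$, it converges in norm to the diagonal projection $p_i(0):=\mathbf 1_{Y_i}$.*

*Proof.* The projection $p_i$ is the product of $Q_0$ and a weight projection independent of $q$. By Lemma 4.1, it suffices to show that in every interval system
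$$\|\dot Q_0\|\le CN,\qquad Q_0\to\mathbf 1\{s_j\le0\text{ for all }j\}.$$
The derivative bound then makes the convergence uniform over all summands.

By (4.5), $\tilde E^*\tilde E$ has no spectrum in $(0,1)$, so $Q_0$ is smooth. Let $\Gamma$ be the Moore–Penrose inverse of $\tilde E$. Again by (4.5), $\|\Gamma\|\le1$ and $\|\Gamma Q_\ell\|\le q^\ell$. Differentiating $\tilde EQ_0=0$ gives
$$\dot Q_0Q_0=(1-Q_0)\dot Q_0=-\sum_j\Gamma S_jc_jQ_0,\qquad c_j=\frac d{dq}\big(q^{1-s_j}R_j\big).$$
By (4.3), $|c_j|\le C$ where $s_j\le1$, and $|c_j|\le Cmq^{-m}$ where $s_j=m\ge2$. The operator $S_j$ lowers $s_j$ by one. For $m\geq2$, Lemma 4.3 gives
$$\|\Gamma\,\mathbf 1\{s_j=m-1\}\|\le\sum_{\ell\ge0}q^\ell\min\{1,Cmq^{m-1-\ell}\}\le Cm^2q^{m-1}.$$
Using Lemma 4.3 once more, now with $\ell=0$, we get
$$\|\Gamma S_jc_jQ_0\|\le C+C\sum_{m\ge2}m^2q^{m-1}\cdot mq^{-m}\cdot(m+1)q^m\le C.$$
Since $\dot Q_0=\dot Q_0Q_0+(\dot Q_0Q_0)^*$, the derivative bound follows.

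Let $q\to0$ and fix a configuration $t$. If some $s_j\ge1$, then $Q_0\delta_t\to0$ by Lemma 4.3. Otherwise $\|(1-Q_0)\delta_t\|\le\|\tilde E\delta_t\|\to0$ by (4.5) and (4.2). ∎

## 5 Construction of the automorphism

### 5.1 Local generators

By Proposition 3.4(1), $P_I$ is smooth in each summand, and it converges in norm to $P_I(0)=\prod_{i\in I}p_i(0)$ as $q\to0$. Differentiating $L_IP_I=0$ gives $L_I\dot P_IP_I=-\dot L_IP_I$. Since $P_I\dot P_IP_I=0$, the gap and Proposition 4.4 imply
$$\|\dot P_I\|\le C\,b\,|I|\qquad(I=[a,b]).\tag{5.1}$$

**Lemma 5.1.** *There are $\mu>0$ and, for each $I=[a,b]$, skew-adjoint elements $D_I(q)\in A_{b+1}\cap A_{a-1}'$, smooth in each summand, such that*
$$\|D_I\|\le Cb\,e^{-2\mu|I|},\qquad\dot P_I=\Big[\sum_{J\subset I}D_J,\,P_I\Big].$$
*The sum is over non-empty subintervals, and $\mu$ depends only on $q_0$.*

*Proof.* Put
$$Z_I=P_{[a,b]}-P_{[a,b-1]}-P_{[a+1,b]}+P_{[a+1,b-1]},\qquad T_I=\dot Z_IP_I,\qquad D_I=T_I-T_I^*.$$
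Telescoping gives $\sum_{J\subset I}Z_J=P_I-1$. For $K\subset J$ we have $P_J\dot P_KP_J=0$, so $P_JT_J=0$. Hence $T_J^*P_I=0$ for $J\subset I$, and $\sum_{J\subset I}D_JP_I=\dot P_IP_I$. Adding the adjoint of this identity gives the commutator formula.

For $K\subset I$, differentiating $P_KP_I=P_I$ yields
$$\dot P_KP_I=(1-P_K)\dot P_IP_I.\tag{5.2}$$
Therefore $T_I=-Z_I\dot P_IP_I$.

Suppose that $|I|\ge5$. Put $c=\lfloor(a+b)/2\rfloor$, $M=P_{[a+1,b-1]}$, $P_-=P_{[a,c-1]}$ and $P_+=P_{[c+1,b]}$. By Proposition 3.4(2), each of the operators
$$MP_--P_{[a,b-1]},\qquad MP_+-P_{[a+1,b]},\qquad P_{[a,b-1]}P_+-P_I$$
has norm at most $\kappa^{|I|/2-2}$. Hence
$$\|Z_I-M(1-P_-)(1-P_+)\|\le4\kappa^{|I|/2-2}.$$
Now $P_-\in A_c$ commutes with $\dot P_+\in A_c'$. By (5.2),
$$(1-P_-)(1-P_+)\dot P_IP_I=(1-P_-)\dot P_+P_I=\dot P_+(1-P_-)P_I=0.$$
Thus $\|T_I\|\le4\kappa^{|I|/2-2}\|\dot P_I\|$. This inequality is trivial for $|I|\le4$. Together with (5.1) it proves the lemma. ∎

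### 5.2 The infinite-rank limit

For $k\le n$, put $D_{k,n}=\sum_{I\subset[k,n]}D_I$. Solve $\dot U_{k,n}=D_{k,n}U_{k,n}$ with $U_{k,n}(0)=1$ in each summand. The coefficient is uniformly bounded, so this gives a norm-Lipschitz path of unitaries in $A_{n+1}$. By Lemma 5.1,
$$P_{[k,n]}(q)=U_{k,n}(q)P_{[k,n]}(0)U_{k,n}(q)^*.\tag{5.3}$$

**Lemma 5.2.** *Fix $k$ and $s,t\in[0,q_0]$. The automorphisms $\tau^n_{t,s}=\operatorname{Ad}\big(U_{k,n}(t)U_{k,n}(s)^*\big)$ converge as $n\to\infty$, uniformly on the unit ball of each $A_p$.*

*Proof.* We first prove a bound of Lieb–Robinson type. Define seminorms on $A$ by
$$c_m(x)=\sup\{\|[x,y]\|:\ y\in A\cap A_m',\ \|y\|\le1\}.$$
Let $x\in A_p$ with $\|x\|\le1$, and put $x(t)=\tau^n_{t,s}(x)$.

Fix $m\ge1$. Each $D_I$ with $m\notin I$ lies in $A_m$ or in $A_m'$. The evolution $V(t)$ generated by these terms of $D_{k,n}$, starting at time $s$, therefore preserves $c_m$ under conjugation. The derivative of $V(t)^*x(t)V(t)$ is conjugate to $\sum_{I\ni m}[D_I,x(t)]$. For $I=[l+1,b]$ we have $\|[D_I,x(t)]\|\le\|D_I\|c_l(x(t))$. Summing over $b\ge m$ gives
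$$c_m(x(t))\le c_m(x)+C_1m\left|\int_s^t\sum_{0\le l<m}e^{-2\mu(m-l)}c_l(x(u))\,du\right|,\tag{5.4}$$
where $C_1$ depends only on $r$ and $q_0$.

Put $v=C_1\sum_{j\ge1}e^{-\mu j}$. We claim that
$$c_m(x(t))\le2e^{\mu(p-m)+vm|t-s|}.\tag{5.5}$$
This is clear for $m=0$. It is also clear at $t=s$, since $c_m(x)=0$ for $m\ge p$. If it holds for all indices below $m$, then the right side of (5.4) is at most
$$2e^{\mu(p-m)}\Big(1+vm\int_0^{|t-s|}e^{vmu}\,du\Big).$$
This proves (5.5) by induction on $m$.

Now suppose that $|t-s|\le\mu/(2v)$. Differentiate $\tau^n_{t,u}\tau^{n-1}_{u,s}(x)$ in $u$, and note that $D_{k,n}-D_{k,n-1}=\sum_aD_{[a,n]}$. With (5.5), we get
$$\|\tau^n_{t,s}(x)-\tau^{n-1}_{t,s}(x)\|\le Cn\sum_{0\le l<n}e^{-2\mu(n-l)}e^{\mu p-\mu l/2}\le Cn\,e^{\mu p-\mu n/2}.$$
This is summable in $n$, which proves the lemma for such $s,t$.

A general $\tau^n_{t,s}$ is a composition of a fixed number of these short steps. The stated convergence passes to compositions. Indeed, the maps are isometric, and on the unit ball of $A_p$ all sufficiently late terms of the inner sequence are uniformly close to a single term, which maps $A_p$ into some $A_{p'}$. ∎

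**Theorem 5.3.** *Let $0<q<1$ and $r\ge1$. There are an automorphism $\Psi$ of $A=\mathcal B(\mathrm U_q(\infty)^r)$ and unitaries $w_k\in A$, with $w_1=1$, having the following properties.*

1. *Composition with $\Psi$ or $\Psi^{-1}$ preserves local normality of states and representations.*
2. *For every unitary representation $\Pi$ of $\mathrm U_q(\infty)^r$ and every $k\ge1$,*
$$\mathcal H_k(\Pi)=\Pi(w_k)\big\{\xi:\ \Pi(\Psi(\mathbf 1_{Y_i}))\xi=\xi\ \text{ for all }i\ge k\big\}.$$

*Proof.* Take $q_0=q$. By Lemma 5.2, $\operatorname{Ad}U_{k,n}(q)$ and its inverse converge pointwise in norm to mutually inverse automorphisms $\Psi_k^{\pm1}$. Put $\Psi=\Psi_1$. If $\omega$ is a locally normal state, then on each $A_p$ the state $\omega\circ\Psi^{\pm1}$ is a norm limit of normal states. This proves (1).

Write $U=U_{k,n}(q)$. For $k\le i\le n$, (5.3) gives
$$Up_i(0)U^*\ge P_{[k,n]}(q),\qquad U^*p_i(q)U\ge P_{[k,n]}(0).$$
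Apply $\Pi$ to the first inequality and $\Pi\circ\Psi_k$ to the second, and let $n\to\infty$. This gives the two inclusions in
$$\mathcal H_k(\Pi)=\{\xi:\ \Pi(\Psi_k(p_i(0)))\xi=\xi\ \text{ for all }i\ge k\}.$$
It remains to show that $\Psi_k=\operatorname{Ad}w_k\circ\Psi$ for a unitary $w_k$.

The difference $D_{1,n}-D_{k,n}$ involves only intervals starting before $k$. By Lemma 5.1, it is uniformly bounded and converges in norm as $n\to\infty$. By Lemma 5.2, the elements
$$B_n=U_{1,n}^*(D_{1,n}-D_{k,n})U_{1,n}$$
then converge in norm at each value of the parameter. The unitaries $W_n=U_{1,n}^*U_{k,n}$ satisfy $\dot W_n=-B_nW_n$, so
$$\|W_n(q)-W_m(q)\|\le\int_0^q\|B_n(u)-B_m(u)\|\,du.$$
The integrand is measurable, being a supremum of countably many continuous functions. By dominated convergence, $W_n(q)$ tends to a unitary $W\in A$. Then $\Psi_k=\Psi\circ\operatorname{Ad}W$, and we take $w_k=\Psi(W)$. ∎

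## 6 Classification

### 6.1 Spherical and admissible representations

Let $X\subset\Omega$ be a Borel set, and let $[X]$ be the union of the tail classes meeting it. A *tail bundle* over $X$ is a triple $(m,\mathcal K,u)$ consisting of:

- a probability measure $m$ on $X$ such that $[B]\cap X$ is null whenever $B\subset X$ is null;
- a measurable field of non-zero Hilbert spaces $\mathcal K_{\mathbf x}$;
- measurable unitaries $u(\mathbf x,\mathbf y)\colon\mathcal K_{\mathbf y}\to\mathcal K_{\mathbf x}$ for $\mathbf x\sim\mathbf y$, with $u(\mathbf x,\mathbf y)u(\mathbf y,\mathbf z)=u(\mathbf x,\mathbf z)$.

Null sets are ignored. Two tail bundles are *isomorphic* if their measures are equivalent and a measurable field of unitaries intertwines their cocycles $u$. The *endomorphism algebra* consists of the bounded measurable operator fields commuting with $u$.

The next lemma is the standard disintegration over a path space, going back to [GW] and [SV].

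**Lemma 6.1.** *Every locally normal representation $\pi$ of $A$ on $\mathcal H$ has a spectral measure $\mathsf E$ on $\Omega$ that assigns $\pi(e_{\mathbf a,\mathbf a})$ to the cylinder of $\mathbf a$. Equivalence classes of such representations generated by $\mathsf E(X)\mathcal H$ correspond bijectively to isomorphism classes of tail bundles over $X$. Under this correspondence, $\mathsf E(X)\mathcal H=\int^\oplus_X\mathcal K_{\mathbf x}\,dm$, and $\pi(A)'$ is the endomorphism algebra.*

*Proof.* By local normality, the $\pi(e_{\mathbf a,\mathbf a})$ form consistent countable partitions of unity. Kolmogorov's theorem gives $\mathsf E$. Disintegrate $\mathcal H=\int_\Omega^\oplus\mathcal K_{\mathbf x}\,dm$ accordingly.

Let $g$ replace the initial path $\mathbf a$ by $\mathbf b$. The partial isometry $\pi(e_{\mathbf a,\mathbf b})$ conjugates $\mathsf E(gB)$ to $\mathsf E(B)$, for $B$ in the cylinder of $\mathbf a$. So $g$ preserves null sets, and on that cylinder
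$$(\pi(e_{\mathbf a,\mathbf b})\xi)(\mathbf x)=\Big(\frac{d(m\circ g)}{dm}(\mathbf x)\Big)^{1/2}u(\mathbf x,g\mathbf x)\,\xi(g\mathbf x)$$
for a measurable field of unitaries. The countably many relations among matrix units say exactly that these fields combine into one cocycle. Conversely, this formula defines a locally normal representation from any tail bundle over $\Omega$. Intertwiners respect the spectral measures, so they are the decomposable operators that intertwine the cocycles.

The subrepresentation generated by $\mathsf E(X)\mathcal H$ is $\mathsf E([X])\mathcal H$. Finally, restriction identifies tail bundles over $[X]$, and their endomorphisms, with those over $X$. For the inverse, pull back $\mathcal K$ and $u$ along a Borel retraction $[X]\to X$ that preserves tail classes, and declare $B$ null when $[B]\cap X$ is null. Such a retraction is obtained by enumerating the maps $g$. ∎

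**Theorem 6.2.** *Let $G=\mathrm U_q(\infty)$, $0<q<1$ and $r\ge1$.*

1. *The equivalence classes of unitary representations of $G^r$ generated by their spherical vectors correspond bijectively to the isomorphism classes of tail bundles over $X_r$. The space of spherical vectors is $\int^\oplus_{X_r}\mathcal K_{\mathbf x}\,dm$, and the commutant is the endomorphism algebra. Spherical representations correspond to bundles with a unit vector in this space that is separating for that algebra.*
2. *The equivalence classes of admissible representations correspond bijectively to the isomorphism classes of tail bundles over $X_{r,\infty}$, with the same description of the commutant.*
3. *The irreducible representations whose space of spherical vectors has finite dimension $d\ge1$ correspond bijectively, up to equivalence, to the tail classes in $X_r$ with exactly $d$ elements.*

*None of these parameter sets depends on $q$.*

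*Proof.* By Theorem 5.3, $\Pi\mapsto\pi=\Pi\circ\Psi$ is a bijection on locally normal representations that preserves intertwiners and invariant subspaces. If $\mathsf E$ is the spectral measure of $\pi$, then
$$\mathcal H_k(\Pi)=\Pi(w_k)\,\mathsf E(X_{r,k})\mathcal H.\tag{6.1}$$

(1) Apply Lemma 6.1 and (6.1) with $k=1$. A vector is cyclic exactly when it is separating for the commutant.

(2) The space $\mathcal H_k(\Pi)$ is invariant under $\Pi(A_{k-1})$. So the closure of $\bigcup_k\mathcal H_k(\Pi)$ is invariant under $\Pi(A)$. The space $\mathsf E(X_{r,\infty})\mathcal H$ is also invariant, because $[X_{r,\infty}]=X_{r,\infty}$. By (6.1), each of these two spaces contains the other. Thus $\Pi$ is admissible exactly when $\mathsf E(X_{r,\infty})=1$, and Lemma 6.1 applies.

(3) If the direct integral is finite-dimensional, then $m$ is carried by finitely many atoms, and these form a union of classes. Irreducibility forces a single class. The endomorphism algebra is then $B(\mathcal K_{\mathbf x})$, so the fibers are one-dimensional. Conversely, every class $\mathcal O\subset X_r$ carries a unique bundle with one-dimensional fibers. It gives an irreducible representation whose spherical vectors form $\ell^2(\mathcal O)$. ∎

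### 6.2 Two factors and more than two factors

Let $\Lambda$ be the set of integer sequences $\lambda_1\ge\lambda_2\ge\cdots$. For $\lambda\in\Lambda$, let $x^\lambda$ be the pattern with rows $(\lambda_1,\dots,\lambda_n)$. Let $\check x$ be obtained from $x$ by reversing and negating every row. For a tuple $\mathbf y$, let $-\varepsilon_i(\mathbf y)$ be the minimum of its $i$th walk. The next lemma is the infinite form of the Littlewood–Richardson rule in [GZ].

**Lemma 6.3.** *For $r\ge2$, the set $X_r$ consists of the tuples $(x^\lambda,\mathbf y,\check x^\nu)$ with $\lambda\in\Lambda$, $\mathbf y\in\mathcal T^{r-2}$ and*
$$\lambda_i-\lambda_{i+1}\ge\varepsilon_i(\mathbf y)\ \text{ for all }i,\qquad\nu=\lambda+\mathrm{wt}(\mathbf y).$$

*Proof.* Let $x$ be the first member of a point of $X_r$. Suppose that $x_{i-1}$ is the beginning of $x_i$, which is vacuous for $i=1$. In the $i$th walk we then have $u_j=0$ for $j<i$, and $d_j=x_{i+1,j}-x_{i,j}$ for $j\le i$. The walk is non-negative, so all these $d_j$ vanish. By induction, $x=x^\lambda$ for some $\lambda$.

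The map $(x^1,\dots,x^r)\mapsto(\check x^r,\dots,\check x^1)$ negates weights and runs every walk backwards, so it preserves $X_r$. Hence the last member is $\check x^\nu$ for some $\nu$, and the weight condition determines $\nu$.

The $i$th walk first rises by $\lambda_i-\lambda_{i+1}$. It then follows the walk of $\mathbf y$ and reaches the height $\nu_i-\nu_{i+1}$, from which it descends to $0$. This gives the stated inequalities, and they in turn imply $\nu\in\Lambda$. ∎

**Theorem 6.4.** *The pair $\mathrm U_q(\infty)<\mathrm U_q(\infty)^r$ is a Gelfand pair if and only if $r\le2$. More precisely:*

1. *For $r=2$, the spherical states are in affine bijection with the probability measures on $\Lambda$.*
2. *For $r\ge3$ and every $d\in\{1,2,\dots,\infty\}$, some irreducible representation has a $d$-dimensional space of spherical vectors.*
3. *For $r\ge3$, the commutant of any representation of the CAR algebra $M_{2^\infty}$ is isomorphic to the commutant of a representation generated by spherical vectors. In particular, there are spherical factor representations of types II and III.*

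*Proof.* The case $r=1$ is trivial.

(1) By Lemma 6.3, $X_2=\{(x^\lambda,\check x^\lambda):\lambda\in\Lambda\}$, and its tail classes are points. So an irreducible bundle is a single one-dimensional fiber, and the pair is a Gelfand pair. A state $\varphi$ is spherical exactly when $\varphi\circ\Psi$ is locally normal and its measure on $\Omega$ is concentrated on $X_2$. In that case $\varphi\circ\Psi$ vanishes on off-diagonal matrix units, so it is determined by that measure. Every probability measure on $X_2$ occurs.

For the rest we may take $r=3$, since inserting zero patterns changes neither walks nor weights. Let $\mathcal S$ be a set of patterns of one common weight, with only finitely many possibilities for each row. Choose $\lambda$ with $\lambda_i-\lambda_{i+1}\ge\max_{y\in\mathcal S}\varepsilon_i(y)$. Then Lemma 6.3 embeds $\mathcal S$, with its tail relation, into $X_3$.

(2) Let $k\ge0$. Take for $\mathcal S$ the $k+1$ patterns with rows
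$$(k),\quad(k+j,k-j),\quad(2k,k,0),\quad(2k,k,0,0),\ \dots\qquad(0\le j\le k).$$
Their weight is $(k,k,k,0,0,\dots)$. Suppose that $y$ is tail equivalent to them and has this weight. For $n\ge3$, interlacing bounds $y_n$ entrywise by $(2k,k,0,\dots,0)$, and the row sum forces equality. The weight then gives $y\in\mathcal S$. So the image of $\mathcal S$ is a whole tail class of $X_3$, and Theorem 6.2(3) gives $d=k+1$. The next construction supplies infinite classes, and hence $d=\infty$.

(3) Take for $\mathcal S$ the patterns whose rows, completed by zeros, are $y_1=(1)$ and
$$y_{2m}\in\{(m+1,m-1),(m,m)\},\qquad y_{2m+1}=(m+1,m)\qquad(m\ge1).$$
They all have weight $(1,1,\dots)$. Thus $X_3$ contains a closed copy of $\{0,1\}^{\mathbb N}$ with its usual tail relation. By the proof of Lemma 6.1, representations of $M_{2^\infty}$ are tail bundles over $\{0,1\}^{\mathbb N}$, and these extend to bundles over $X_3$ with the same endomorphism algebra. Theorem 6.2(1) gives the first assertion. For the second, start from the tracial representation or a Powers representation of $M_{2^\infty}$, and pass to the subrepresentation generated by one spherical vector. ∎

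**Remark 6.5.** Let $\mathbf x\in X_r$, and let $\delta_n$ be the basis vector given by its first $n+1$ rows. By (5.3), $U_{1,n}(q)\delta_n$ is a diagonally invariant unit vector in an irreducible representation of $\mathrm U_q(n+1)^r$. By Lemma 5.2, these vector states converge to the pure spherical state attached to $\mathbf x$.

For $r=2$, the KMS state attached to $\lambda$ is therefore the limit of the normalized quantum traces with signatures $(\lambda_1,\dots,\lambda_n)$. So Theorem 6.4(1) is the known parametrization of [Go, Theorem 1.1] and [S1], up to the sign of the parameter. Those results were not used above.
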